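# Spectrum Structure and Weibel Instability of the Massless Vlasov–Maxwell System without Parity Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral stability of homogeneous equilibria of the massless Vlasov–Maxwell system is studied without any symmetry assumption. For even momentum distributions, Arnold, Lenaghan and Moore showed that every anisotropy of the angular distribution is unstable. This fails in general, because a moving isotropic plasma is stable. We prove that these are the only exceptions near isotropy: a weakly anisotropic plasma is stable if and only if its angular distribution is isotropic in some Lorentz frame. The optimal growth rates are also obtained. They are of order $\varepsilon^3$ for an odd anisotropy of size $\varepsilon$, and of order $\varepsilon^{3/2}$ otherwise. The classification extends to a neighborhood of all smooth even distributions, and every distribution concentrated near a circle or a point in its rest frame is shown to be unstable.

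## 1 Introduction

The massless Vlasov–Maxwell system describes a collisionless plasma so hot that the rest masses can be neglected. For finitely many species with charges $e_\alpha\neq0$, it reads

$$
\left\{\begin{aligned}
&\partial_tf_\alpha+v\cdot\nabla_xf_\alpha+e_\alpha(E+v\times B)\cdot\nabla_pf_\alpha=0,\qquad v=p/|p|,\\
&\partial_tE=\nabla_x\times B-\sum e_\alpha\int vf_\alpha\,dp,\qquad \partial_tB=-\nabla_x\times E,\\
&\nabla_x\cdot E=\sum e_\alpha\int f_\alpha\,dp,\qquad \nabla_x\cdot B=0,
\end{aligned}\right.\tag{1.1}
$$

where $x,p\in\mathbb R^3$. Nonnegative functions $F_\alpha(p)\in W^{1,1}(\mathbb R^3)$ with zero total charge and current give an equilibrium with $E=B=0$. Its dispersion relation depends only on the *angular distribution* $M$, whose total mass defines the screening scale $m$:

$$
M(v)=4\pi\sum e_\alpha^2\int_0^\infty F_\alpha(rv)\,r\,dr,\qquad m^2=\int_{\mathbb S^2}M\,dv>0 .\tag{1.2}
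$$

Here $dv$ is the normalized surface measure. The same dispersion relation governs the soft modes of a quark–gluon plasma in the hard-loop approximation [1].

The growth of magnetic fields in anisotropic plasmas has been studied since Weibel [15]; see [11] for quark–gluon plasmas, and [10] for a sharp criterion for a class of symmetric Vlasov–Maxwell equilibria. In the massless case, particular families of distributions were treated in [3, 7, 14]. The general criterion is due to Arnold, Lenaghan and Moore [1], building on an argument in [2]: *an even distribution is unstable if and only if $M$ is not constant.* The scaling $\varepsilon^{3/2}$ of the growth rate for weak anisotropy appears in the parametric analysis of Kurkela and Moore [8].

As pointed out in [1], this criterion is false without parity. An isotropic plasma seen from a moving frame is stable, and its angular distribution is

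$$
M(v)=m^2\,\frac{1-|u|^2}{(1-u\cdot v)^2},\qquad |u|<1.\tag{1.3}
$$

It is then natural to ask whether there are other stable plasmas. To our knowledge, this has been open even for arbitrarily small anisotropy. Odd components are present whenever the plasma carries a heat flux. Ramani and Laval [13] found an instability for one such non-relativistic distribution, but this gives no criterion for general ones.

The difficulty is that the argument in [1] uses parity to make the dispersion matrix real and symmetric at imaginary frequency. An odd perturbation destroys this structure. Moreover, it moves the slow magnetic modes only along the real axis at first order. Stability is then decided at second order, where an even perturbation of quadratic size can compete with the odd one. The family (1.3) shows that the two can cancel exactly.

In the present paper, we answer the question for weak anisotropy by showing that no other cancellation is possible. The key observation is a sum rule. We add the imaginary parts of the two slow phase velocities and average over the direction of the wave vector. The linear contribution of the even part disappears. The quadratic contribution of the odd part is diagonal in spherical harmonics, vanishes in degree one, and is strictly positive in every higher odd degree. Degree one is exactly what a Lorentz boost removes.

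The reduction to a transverse dispersion relation and the expansion of its slow branch are standard techniques; see [1, 14], and [9] for the collisional system. The frame independence of stability is known for causal theories [6]. We prove a quantitative version by adapting Gårding's argument for hyperbolic polynomials [5].

The main results are stated in Section 2. The dispersion relation of a general equilibrium is analyzed in Section 3. Weak and strong anisotropy are treated in Sections 4 and 5 respectively.

## 2 Main results

A *growing mode* is a nonzero solution of the linearization of (1.1) of the form
$$e^{i(k\cdot x-\omega t)}(h_\alpha(p),E,B),\qquad k\in\mathbb R^3,\quad \operatorname{Im}\omega>0,\quad h_\alpha\in L^1(\mathbb R^3).$$
Let $\Gamma(M)$ be the supremum of $\operatorname{Im}\omega$ over all growing modes, and set $\Gamma(M)=0$ if there are none. We call $M$ *stable* if $\Gamma(M)=0$ and *unstable* otherwise.

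A proper orthochronous Lorentz transformation $\Lambda$ acts on the null rays through $(1,v)$, and hence conformally on $\mathbb S^2$. Since $dp/|p|$ is invariant, a change of frame replaces the measure $M\,dv$ by its push-forward, whose density we denote by $\Lambda_*M$. If $\Lambda_u$ is the boost with velocity $u$, then (1.3) is $(\Lambda_u)_*m^2$.

We say that $M$ is *in its rest frame* if $\int vM\,dv=0$. Every $M$ has such a frame, unique up to rotations, by the existence and uniqueness of the conformal barycenter [4].

**Notations.** For a function $g$ on $\mathbb S^2$, denote by $g_e$ and $g_o$ its even and odd parts, and by $g_l$ its spherical harmonic component of degree $l$. Set
$$\lambda_l=l(l+1),\qquad \|g\|_{H^t}^2=\sum(1+\lambda_l)^t\|g_l\|_{L^2}^2.$$
The operators $\nabla,\nabla^2,\Delta$ are the gradient, Hessian and Laplacian on $\mathbb S^2$. The products $\cdot$, $:$ and $\otimes$ are complex bilinear. We write $P_l,Q_l$ for the Legendre functions. Unless stated otherwise, $C$ denotes an absolute constant.

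### 2.1 Weakly anisotropic plasmas

We first state the classification of the stable equilibria.

**Theorem 2.1.** *There exists $\varepsilon_1>0$ with the following property. If $\|m^{-2}M-1\|_{H^4}\le\varepsilon_1$ in some Lorentz frame, then $M$ is stable if and only if it has the form (1.3).*

It follows from two-sided bounds on the growth rate.

**Theorem 2.2.** *There exist $\varepsilon_0,C>0$ such that the following holds. If $M=m^2(1+g)$ is in its rest frame and $\|g\|_{H^4}\le\varepsilon_0$, then*

$$
C^{-1}\big(\|g_e\|_{H^{-2}}+\|g_o\|_{H^1}^2\big)^{3/2}\le\frac{\Gamma(M)}m\le C\big(\|g_e\|_{H^4}+\|g_o\|_{H^4}^2\big)^{3/2}.\tag{2.1}
$$

The exponents in (2.1) give the optimal rates along every ray.

**Theorem 2.3.** *Let $g\in C^\infty(\mathbb S^2)$ be real and nonzero, with mean zero. Then, for small $\varepsilon>0$,*
$$
C_g^{-1}\varepsilon^{\beta}\le\Gamma(1+\varepsilon g)\le C_g\,\varepsilon^{\beta},\qquad 
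\beta=\begin{cases}3/2,&g_e\ne0,\\ 3,&g_e=0.\end{cases}
$$

### 2.2 Strongly anisotropic plasmas

We now turn to distributions which need not be close to a constant.

**Theorem 2.4.**

1. *For every $R>0$ there exists $\eta>0$ such that, if $\|M\|_{H^5}\le Rm^2$ and $\|M_o\|_{L^1}\le\eta m^2$, then $M$ is stable if and only if it has the form (1.3).*
2. *For every $\eta>0$ there exists $r>0$ such that $M$ is unstable whenever, in its rest frame,*
$$\int_{\operatorname{dist}(v,\mathcal C)<r}M\,dv\ge\eta m^2$$
*for some circle or point $\mathcal C\subset\mathbb S^2$.*

**Remark 2.5.** All the results concern spectral stability. We do not prove that (1.3) exhausts the stable distributions of arbitrary size. Large anisotropies that are neither nearly even nor concentrated remain open.

## 3 Spectral analysis for general equilibria

### 3.1 Spectrum structure

For a finite positive measure $\mu$ on $\mathbb S^2$, define

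$$
\begin{aligned}
\Pi(\omega,k)&=\int\Big[I+\frac{k\otimes v+v\otimes k}{\omega-k\cdot v}+\frac{(k\cdot k-\omega^2)\,v\otimes v}{(\omega-k\cdot v)^2}\Big]d\mu(v),\\
\mathcal D(\omega,k)&=\Pi(\omega,k)+(k\cdot k-\omega^2)I-k\otimes k .
\end{aligned}\tag{3.1}
$$

The following reduction is classical, cf. [1].

**Lemma 3.1.** *Let $d\mu=M\,dv$, $k\in\mathbb R^3$ and $\operatorname{Im}\omega>0$. A growing mode with frequency $(\omega,k)$ exists if and only if $\det\mathcal D(\omega,k)=0$. There is none with $k=0$. If $M\in C^1$ and $k\ne0$, then, with $n=k/|k|$, $c=\omega/|k|$ and $s=n\cdot v$,*

$$
\Pi=\int (I-v\otimes v)M\,dv+\int v\otimes v\,\frac{2sM-n\cdot\nabla M}{c-s}\,dv.\tag{3.2}
$$

*Proof.* Write $E=i\omega a$. Faraday's law gives $B=ik\times a$, and the Vlasov equation gives
$$h_\alpha=e_\alpha\Big(a+\frac{(v\cdot a)k}{\omega-k\cdot v}\Big)\cdot\nabla_pF_\alpha .$$
With $F=\sum e_\alpha^2F_\alpha$, the current is $-\Pi a$, where
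$$
\Pi=-\int v\otimes\nabla_pF\,dp-\int v\otimes v\,\frac{k\cdot\nabla_pF}{\omega-k\cdot v}\,dp.\tag{3.3}
$$
By Hardy's inequality, $F/|p|\in L^1$. Integration by parts with $\nabla_pv=(I-v\otimes v)/|p|$ therefore turns (3.3) into (3.1).

Ampère's law is now $\mathcal Da=0$, and the two constraints follow because $\omega\neq0$. For $k=0$, the matrix $\Pi=\int(I-v\otimes v)\,d\mu$ is nonnegative, so all roots $\omega$ are real.

Since $\Pi$ depends only on $M$, we may evaluate (3.3) with $F=\chi(|p|)M(v)$, where $\chi\in C_c^\infty(0,\infty)$ and $4\pi\int r\chi\,dr=1$. This gives (3.2). ∎

We define $\Gamma(\mu)$ for every measure $\mu$ through the zeros of $\det\mathcal D$. By scaling, $\Gamma(t\mu)=\sqrt t\,\Gamma(\mu)$. From now on we take $m=1$, so that $\mu$ is a probability measure.

**Lemma 3.2.** *If $\mu_j\to\mu$ weakly and $\mu$ is unstable, then $\mu_j$ is unstable for large $j$.*

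*Proof.* For fixed $k$, the determinants converge locally uniformly in $\operatorname{Im}\omega>0$. The limit is nonzero for large $|\omega|$, so Hurwitz's theorem applies. ∎

### 3.2 Change of frame

**Lemma 3.3.** *If $\Lambda$ has rapidity $r$, then $e^{-r}\Gamma(\mu)\le\Gamma(\Lambda_*\mu)\le e^r\Gamma(\mu)$.*

*Proof.* Let $\langle\cdot,\cdot\rangle$ be the bilinear Minkowski form of signature $(+,-,-,-)$. Let $V_+$ be the open forward cone, $e_0=(1,0)$ and $\hat v=(1,v)$. For $K=(\omega,k)$ in the tube $\mathbb R^4+iV_+$, the numbers $\omega$, $\langle K,K\rangle$ and $\langle K,\hat v\rangle$ are nonzero. In particular, $\det\mathcal D$ is holomorphic there.

Consider the quadratic form on $\mathbb C^4$ given by
$$
Z\mapsto\langle K,K\rangle\langle Z,Z\rangle-\langle K,Z\rangle^2-\int\langle Z_v,Z_v\rangle\,d\mu,\qquad Z_v=Z-\frac{\langle \hat v,Z\rangle}{\langle \hat v,K\rangle}K .
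$$
It descends to $\mathbb C^4/\mathbb CK$ and equals $a\cdot\mathcal Da$ at $Z=(0,a)$. The vector $Z_v$ depends only on the ray through $\hat v$, so the form is Lorentz covariant. Hence $\det\mathcal D_\mu(K)=0$ if and only if $\det\mathcal D_{\Lambda_*\mu}(\Lambda K)=0$.

Assume that $\Gamma=\Gamma(\mu)<\infty$. We claim that
$$\det\mathcal D_\mu(K)\neq0\quad\text{if }\operatorname{Im}K\in\Gamma e_0+V_+ .\tag{3.4}$$
Fix $K_0\in\mathbb R^4$ and $Y\in V_+$, and consider
$$K=K_0+i\tau e_0+zY,\qquad\tau>\Gamma,\quad\operatorname{Im}z\ge0.$$
There is no zero with $z$ real, by the definition of $\Gamma$.

As $|z|+\tau\to\infty$, the point $K/(|z|+\tau)$ approaches a compact subset of $(\mathbb R^4+iV_+)\cup\{\pm Y\}$. On this set, $|\omega|$, $|\langle K,K\rangle|$ and $|\langle K,\hat v\rangle|$ are bounded below. Thus $\Pi$, which is homogeneous of degree zero, stays bounded. On the other hand, $\mathcal D-\Pi$ is homogeneous of degree two, with determinant $-\omega^2\langle K,K\rangle^2$. So there is no zero when $|z|+\tau$ is large.

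By the argument principle, the number of zeros in $\operatorname{Im}z>0$ does not depend on $\tau>\Gamma$, and it is therefore zero. Taking $z=i$ proves (3.4).

A zero for $\Lambda_*\mu$ with imaginary part $\tau e_0$ corresponds to a zero for $\mu$ with imaginary part $\tau(\cosh r,n\sinh r)$, for some $n\in\mathbb S^2$. By (3.4), $\tau e^{-r}\le\Gamma$. The other inequality follows by using $\Lambda^{-1}$. ∎

### 3.3 Reduction to the transverse field

From now on, write
$$k=\sqrt\kappa\,n,\qquad\omega=\sqrt\kappa\,c,\qquad w=1-c^2,\qquad v=sn+v_\perp,$$
with $\kappa>0$ and $n\in\mathbb S^2$. In the splitting $n^\perp\oplus\mathbb Rn$, (3.1) becomes

$$
\mathcal D=\begin{pmatrix}N+\kappa wI& cb\\ cb^T&-c^2(L+\kappa)\end{pmatrix},\tag{3.5}
$$

where

$$
N=I+w\int\frac{v_\perp\otimes v_\perp}{(c-s)^2}d\mu,\qquad b=\int\frac{(1-cs)v_\perp}{(c-s)^2}d\mu,\qquad L=-\int\frac{1-s^2}{(c-s)^2}d\mu .\tag{3.6}
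$$

If $L+\kappa\neq0$, then $\det\mathcal D=-c^2(L+\kappa)\det T$, where $T$ is the $2\times2$ matrix

$$
T=N+\kappa wI+\frac{b\otimes b}{L+\kappa}.\tag{3.7}
$$

All the coefficients can be expressed by one potential.

**Lemma 3.4.** *Let $M=1+g$ with $\int g\,dv=0$, and set*
$$\psi(c,n)=\int g(v)\log(c-n\cdot v)\,dv.$$
*Then, with $\nabla$ acting on $n$,*

$$
N=(N_0+wc\,\psi_c)I-w\nabla^2\psi,\qquad b=w\nabla\psi_c-c\nabla\psi,\qquad L=L_0+\Delta\psi-2c\psi_c,\tag{3.8}
$$

*where $N_0=c^2+wcQ_0(c)$ and $L_0=2-2cQ_0(c)$.*

*Proof.* Let $\phi=\int M\log(c-s)\,dv$. We have $\nabla s=v_\perp$, $\nabla^2s=-sI$ and $\int Ms/(c-s)\,dv=c\phi_c-1$. Consequently,
$$
\nabla\phi=-\int\frac{Mv_\perp}{c-s}dv,\qquad\nabla\phi_c=\int\frac{Mv_\perp}{(c-s)^2}dv,\qquad\int\frac{Mv_\perp\otimes v_\perp}{(c-s)^2}dv=(c\phi_c-1)I-\nabla^2\phi .
$$
Insert these in (3.6), using $1-cs=w+c(c-s)$. It remains to note that $\phi-\psi$ is independent of $n$ and has $c$-derivative $Q_0$. ∎

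Set $\mathbb H_\rho=\{|c|\le\rho,\ \operatorname{Im}c\ge0\}$. Values on the real axis are always limits from above. There $Q_0=-i\pi/2+\operatorname{artanh}c$ near the origin, so that

$$
N_0(c)=-\frac{i\pi}2c+2c^2+O(|c|^3),\qquad L_0(c)=2+O(|c|).\tag{3.9}
$$

**Lemma 3.5.** *Let $g\in H^4$. For $i+j\le4$, the function $\partial_c^j\nabla^i\psi$ is continuous on $\mathbb H_{1/2}\times\mathbb S^2$ and bounded by $C\|g\|_{H^4}$. The traces $U=\psi(0,\cdot)$ and $V=\psi_c(0,\cdot)$ are given by*

$$
\begin{aligned}
&U_l=-\frac{g_l}{\lambda_lP_l(0)},&& V_l=-\frac{i\pi}2P_l(0)\,g_l,&& l\ge2\text{ even},\\
&U_l=\frac{i\pi}2\frac{P_l'(0)}{\lambda_l}\,g_l,&& V_l=-\frac{g_l}{P_l'(0)},&& l\text{ odd}.
\end{aligned}\tag{3.10}
$$

*In particular, $\|U\|_{H^{t+3/2}}+\|V\|_{H^{t+1/2}}\le C\|g\|_{H^t}$ for $t\le4$.*

*Proof.* We use standard formulas for Legendre functions [12, Ch. 14]. By the Funk–Hecke formula, $\psi=\sum_{l\ge1}\beta_l(c)g_l(n)$, where
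$$\beta_l(c)=\frac12\int_{-1}^1P_l(s)\log(c-s)\,ds.$$
Neumann's integral gives $\beta_l'=Q_l$. Legendre's equation and the decay at infinity then give $\beta_l=-wQ_l'/\lambda_l$.

Heine's formula reads
$$Q_l(c)=\int_0^\infty\zeta^{-l-1}d\tau,\qquad \zeta=c+\sqrt{c^2-1}\,\cosh\tau,$$
with the branch $\sqrt{c^2-1}\sim c$ at infinity. For this branch, $\operatorname{Re}(\bar c\sqrt{c^2-1})\ge0$. Thus on $\mathbb H_{1/2}$,
$$|\zeta|^2\ge|c|^2+|w|\cosh^2\tau\ge1+\tfrac34\sinh^2\tau,$$
and the $c$-derivatives of $\zeta$ are $O(|\zeta|)$. It follows that $|Q_l^{(j)}|\le Cl^{j-1/2}$ and $|\beta_l^{(j)}|\le Cl^{j-3/2}$ for $j\le4$.

Since $\|\nabla^ig_l\|_{L^\infty}\le Cl^{i+1/2}\|g_l\|_{L^2}$, the differentiated series are dominated by
$$C\sum l^3\|g_l\|_{L^2}\le C\|g\|_{H^4}.$$

On $(-1,1)$ we have $Q_l=\mathsf Q_l-\frac{i\pi}2P_l$. The real function $\mathsf Q_l$ has the parity opposite to that of $P_l$, and $P_l\mathsf Q_l'-P_l'\mathsf Q_l=1$ at the origin. This yields (3.10). The last assertion follows because $|P_l(0)|\asymp l^{-1/2}$ for even $l$ and $|P_l'(0)|\asymp l^{1/2}$ for odd $l$. ∎

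## 4 Spectral analysis for weak anisotropy

In this section, $M=1+g$ has mean one and $\varepsilon=\|g\|_{H^4}$ is small. By (3.9), we can fix an absolute constant $\rho\in(0,1/2]$ such that
$$|N_0+i\pi c/2|\le|c|/4,\qquad|L_0-2|\le1/2\qquad\text{on }\mathbb H_\rho.$$
For small $\varepsilon$, we then have $\operatorname{Re}L\ge1$ on $\mathbb H_\rho$. The growing modes with $|c|\le\rho$ therefore correspond exactly to the zeros of $\det T$ with $\operatorname{Im}c>0$.

### 4.1 Location of the unstable spectrum

We first exclude the modes with large phase velocity.

**Lemma 4.1.** *For small $\varepsilon$, there is no growing mode with $|c|\ge\rho$.*

*Proof.* Let $\operatorname{Im}c>0$, $|c|\ge\rho$ and $0\ne y\in\mathbb C^3$. Put $G=2sg-n\cdot\nabla g$, so that $|g|+|G|\le C\varepsilon$. By (3.2),
$$
\frac{\bar y\cdot\Pi y}c=2\int\frac{|v\cdot y|^2}{c-s}dv+\frac1c\int g\,(|y|^2-|v\cdot y|^2)\,dv+\int\frac{G\,|v\cdot y|^2}{c(c-s)}dv .
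$$
The imaginary part of the first term is $-2J$, where
$$J=\operatorname{Im}c\int\frac{|v\cdot y|^2}{|c-s|^2}dv>0.$$
For $|s|\le1$ and $|c|\ge\rho$, we have
$$
\Big|\operatorname{Im}\frac1c\Big|+\Big|\operatorname{Im}\frac1{c(c-s)}\Big|\le\frac{C\operatorname{Im}c}{|c-s|^2}.
$$
Since $|y|^2=3\int|v\cdot y|^2dv$, the other two terms have imaginary parts $O(\varepsilon J)$. Hence $\operatorname{Im}(\bar y\cdot\Pi y/c)<0$. Finally,
$$\frac{\bar y\cdot(\mathcal D-\Pi)y}c=\kappa\Big(\frac{|y_\perp|^2}c-c|y|^2\Big)$$
also has negative imaginary part. Thus $\mathcal Dy\neq0$. ∎

**Lemma 4.2.** *For small $\varepsilon$, every growing mode satisfies*
$$\kappa+\operatorname{Im}c\le C(\|g_e\|_{H^4}+\varepsilon^2).$$

*Proof.* By Lemma 4.1, $c\in\mathbb H_\rho$, and $Ty=0$ for some unit vector $y$. From (3.7), (3.8) and Lemma 3.5,
$$
N_0(c)+\kappa w=\bar y\cdot\nabla^2U\,y+O(\varepsilon|c|+\varepsilon^2).\tag{4.1}
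$$
Since $\kappa>0$ and $\operatorname{Re}(-ic)>0$, we have $|\kappa-i\pi c/2|\ge(\kappa+|c|)/\sqrt2$. The left side of (4.1) differs from $\kappa-i\pi c/2$ by at most $(\kappa+|c|)/4$. Therefore $\kappa+|c|\le C\varepsilon$.

Taking the real part of (4.1) now gives
$$\kappa+\frac\pi2\operatorname{Im}c\le\|\nabla^2\operatorname{Re}U\|_{L^\infty}+C\varepsilon^2 .$$
By (3.10), $\operatorname{Re}U$ depends only on $g_e$. Lemma 3.5 completes the proof. ∎

### 4.2 Asymptotics in low frequency

For $g=0$ and $\kappa=0$, the function $\det T$ has a double zero at $c=0$. This point lies in the continuous spectrum, and $T$ need not extend analytically across the real axis. The perturbed matrices are also not normal. The following lemma handles both difficulties by controlling only the sum of the two roots.

**Lemma 4.3.** *Fix $q\in\mathbb C$ and $C_0>0$. Let $S$ be a $2\times2$ matrix function, holomorphic inside $\mathbb H_\rho$, with $S,S',S''$ continuous on $\mathbb H_\rho$. Set $A=-S(0)$ and $W=S'(0)-I$, and assume that*
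$$|A|+|W|\le C_0\varepsilon,\qquad|S''(c)-2qI|\le C_0(\varepsilon+|c|).$$
*There exists $C_1=C_1(q,C_0)$ such that the following holds for sufficiently small $\varepsilon$. If*
$$
\vartheta:=\operatorname{Im}\big[\operatorname{tr}A-\operatorname{tr}(WA)-q\operatorname{tr}A^2\big]-C_1\big(\varepsilon|A|^2+|W|^2|A|\big)>0,
$$
*then $\det S$ has a zero in $\mathbb H_\rho$ with $\operatorname{Im}c\ge\vartheta/2$.*

*Proof.* Constants in this proof depend on $q$ and $C_0$. Let $h=|A|$, which is positive since $\vartheta>0$. Set $r=32h$ and $\tilde A=(I+W)^{-1}A$. By Taylor's formula, on $\mathbb H_r$,
$$(I+W)^{-1}S=(c+qc^2)I-\tilde A+R(c),\qquad|R|\le C\varepsilon h^2,\quad|R'|\le C\varepsilon h .$$

Let $a_1,a_2$ be the eigenvalues of $\tilde A$, and let $c_j$ be the small root of $c+qc^2=a_j$. Then
$$|c_j|\le r/8,\qquad c_j=a_j-qa_j^2+O(h^3).$$
Summing over $j$ and expanding $\tilde A$, we obtain
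$$
c_1+c_2=\operatorname{tr}A-\operatorname{tr}(WA)-q\operatorname{tr}A^2+O(\varepsilon h^2+|W|^2h).\tag{4.2}
$$

Note that $c+qc^2-a_j=(c-c_j)(1+q(c+c_j))$. Hence, up to a nonvanishing factor, $\det S$ equals
$$f(c)=(c-c_1)(c-c_2)+e(c),\qquad|e|\le C\varepsilon h^3,\quad|e'|\le\eta:=C\varepsilon h^2 .$$
Extend $e$ to the disc $|c|\le r$ by $e(c)=e(\bar c)$. The extension is Lipschitz with constant $\eta$.

For $r/4\le|c|\le r$, we have $|(c-c_1)(c-c_2)|\ge r^2/64>|e|$. So $f$ has degree two on the disc, and it has a zero $z_1$ with $|z_1|<r/4$. With $z_*=c_1+c_2-z_1$, we can write
$$
f(c)=(c-z_1)\big(c-z_*+e_1(c)\big),\qquad e_1(c)=\frac{e(c)-e(z_1)}{c-z_1},\quad|e_1|\le\eta .
$$

If $|z_*-z_1|>\eta$, the map $c\mapsto z_*-e_1(c)$ is a continuous self-map of the disc $|c-z_*|\le\eta$, which lies in $|c|\le r$. By Brouwer's theorem it has a fixed point $z_2$, which is a zero of $f$. If $|z_*-z_1|\le\eta$, set $z_2=z_1$. In both cases,
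$$|z_1+z_2-c_1-c_2|\le\eta.$$

By (4.2), $\operatorname{Im}(z_1+z_2)\ge\vartheta$ if $C_1$ is large enough. Thus one of the $z_j$ has imaginary part at least $\vartheta/2$. It lies in the upper half-plane, so it is a zero of $\det S$. ∎

To apply this lemma, define the following continuous functions of $n\in\mathbb S^2$:

$$
\begin{aligned}
X_1&=\frac2\pi\operatorname{Re}\Delta U,\\
X_2&=\operatorname{Im}\Big[-\frac i\pi\nabla V\cdot\nabla V+\frac4{\pi^2}\big(V\Delta U-\nabla^2V:\nabla^2U\big)+\frac{16i}{\pi^3}\nabla^2U:\nabla^2U\Big],\\
\mathcal E&=\varepsilon\big(|V|^2+|\nabla V|^2+|\nabla^2U|^2\big)+|\nabla^2V|^2|\nabla^2U| .
\end{aligned}\tag{4.3}
$$

**Lemma 4.4.** *There exists an absolute constant $C_2$ such that, with $X=X_1+X_2-C_2\mathcal E$, the following holds for small $\varepsilon$. If $0<\kappa\le\varepsilon$ and $X(n)>C_2\kappa$, then there is a growing mode with $k=\sqrt\kappa\,n$ and*
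$$\operatorname{Im}c\ge\tfrac12\big(X(n)-C_2\kappa\big).$$

*Proof.* Take $S=\frac{2i}\pi T$ and $q=4i/\pi$. The hypotheses of Lemma 4.3 follow from (3.7)–(3.9) and Lemma 3.5. Since $b(0)=\nabla V$, $b'(0)=O(\varepsilon)$ and $L(0)+\kappa=2+O(\varepsilon)$, we have
$$
\begin{aligned}
A&=\frac{2i}\pi\Big(\nabla^2U-\kappa I-\frac12\nabla V\otimes\nabla V\Big)+O(\varepsilon|\nabla V|^2),\\
W&=\frac{2i}\pi\big(VI-\nabla^2V\big)+O(\varepsilon|\nabla V|).
\end{aligned}
$$
The quantities $V$, $\nabla V$, $\nabla^2V$ and $\nabla^2U$ are all $O(\varepsilon)$. Hence
$$
\begin{aligned}
\operatorname{tr}A&=\frac{2i}\pi\Delta U-\frac i\pi\nabla V\cdot\nabla V+O(\kappa+\mathcal E),\\
-\operatorname{tr}(WA)&=\frac4{\pi^2}\big(V\Delta U-\nabla^2V:\nabla^2U\big)+O(\kappa+\mathcal E),\\
-q\operatorname{tr}A^2&=\frac{16i}{\pi^3}\nabla^2U:\nabla^2U+O(\kappa+\mathcal E).
\end{aligned}
$$
Similarly, $\varepsilon|A|^2+|W|^2|A|\le C(\kappa+\mathcal E)$. Thus $\vartheta\ge X(n)-C_2\kappa$ for a suitable $C_2$, and Lemma 4.3 applies. ∎

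### 4.3 The sum rule

It remains to find a direction in which $X$ is positive. The rest frame condition $g_1=0$ enters here for the first time.

**Lemma 4.5.** *Assume that $g_1=0$. Then $\int X_1\,dn=0$, and*

$$
\int X_2\,dn\ge\frac14\|\nabla g_o\|_{L^2}^2-C\|g_e\|_{H^1}^2 .\tag{4.4}
$$

*Moreover, for every $\chi\in C^1(\mathbb S^2)$,*

$$
\Big|\int\chi X_2\,dn\Big|\le C\|\chi\|_{C^1}\|g\|_{H^1}^2,\qquad\int\mathcal E\,dn\le C\varepsilon\|g\|_{H^1}^2 .\tag{4.5}
$$

*Proof.* The first statement holds because $X_1$ is a Laplacian. Bochner's formula on the sphere gives
$$\int\nabla^2f:\nabla^2\tilde f\,dn=\sum_l\lambda_l(\lambda_l-1)\int f_l\tilde f_l\,dn .$$
Hence different degrees do not interact in $\int X_2\,dn$. By (3.10), an even degree $l$ contributes $O(\lambda_l\|g_l\|_{L^2}^2)$.

For odd $l$, set $d_l=\lambda_l/P_l'(0)^2$ and $a=P_l'(0)g_l/\lambda_l$. Then
$$U_l=\frac{i\pi}2a,\qquad V_l=-d_la,\qquad\|a\|_{L^2}^2=\frac{\|g_l\|_{L^2}^2}{d_l\lambda_l}.$$
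Inserting these in the four terms of $X_2$, we find the contribution

$$
\begin{aligned}
&\frac2\pi\lambda_l\Big[-\frac{d_l^2}2+d_l+d_l(\lambda_l-1)-2(\lambda_l-1)\Big]\|a\|_{L^2}^2\\
&\qquad=\frac2\pi\Big(1-\frac2{d_l}\Big)\Big(\lambda_l-1-\frac{d_l}2\Big)\|g_l\|_{L^2}^2 .
\end{aligned}\tag{4.6}
$$

From $P_1'(0)=1$ and $P_{l+2}'(0)=-\frac{l+2}{l+1}P_l'(0)$, we get
$$d_1=2,\qquad d_3=\frac{16}3,\qquad\frac{d_{l+2}}{d_l}=\frac{(l+1)(l+3)}{l(l+2)}>1 .$$
For odd $l\ge3$, we also have $|P_l'(0)|\ge3/2$ and $\lambda_l\ge12$. Thus $16/3\le d_l\le4\lambda_l/9$, and the coefficient of $\|g_l\|_{L^2}^2$ in (4.6) is at least
$$\frac2\pi\cdot\frac58\cdot\frac{25}{36}\,\lambda_l>\frac{\lambda_l}4 .$$
This proves (4.4).

Multiplication by a $C^1$ function is bounded on $H^{1/2}$. By Lemma 3.5,
$$\Big|\int\chi\,\nabla^2V:\nabla^2U\,dn\Big|\le C\|\chi\|_{C^1}\|V\|_{H^{3/2}}\|U\|_{H^{5/2}}\le C\|\chi\|_{C^1}\|g\|_{H^1}^2 .$$
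The other terms of $X_2$, and the first group of terms in $\mathcal E$, are controlled by
$$\|V\|_{H^1}+\|U\|_{H^2}\le C\|g\|_{H^1}.$$
Finally, the embedding $H^{1/2}\subset L^4$ and interpolation give
$$\int|\nabla^2V|^2|\nabla^2U|\,dn\le C\|g\|_{H^2}^2\|g\|_{H^{1/2}}\le C\|g\|_{H^3}\|g\|_{H^1}^2 .$$
This proves (4.5). ∎

**Remark 4.6.** The vanishing of (4.6) at $l=1$ reflects Lorentz invariance. For the distribution (1.3) with $m=1$ and $\hat u=u/|u|$,
$$g=2u\cdot v+2|u|^2P_2(\hat u\cdot v)+O(|u|^3).\tag{4.7}$$
By (3.10) and (4.3), up to $O(|u|^3)$,
$$X_1=-\frac8\pi|u|^2P_2(\hat u\cdot n),\qquad X_2=\frac8\pi|u|^2P_2(\hat u\cdot n).$$
The two terms cancel in every direction, as they must for a stable plasma.

The even part enters (4.4) with an unfavorable sign. We absorb it by using its first order contribution $X_1$.

**Lemma 4.7.** *Assume that $g_1=0$, $g\neq0$, and $\varepsilon$ is small. Then $\delta=\max_{\mathbb S^2}X$ satisfies*
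$$C^{-1}\big(\|g_e\|_{H^{-2}}+\|g\|_{H^1}^2\big)\le\delta\le C\varepsilon .$$

*Proof.* The upper bound follows from Lemma 3.5. Set $\delta_+=\max(\delta,0)$. For real $\chi$ with $\|\chi\|_{C^1}\le1$, integrate the inequality $X\le\delta_+$ against $1+\chi\ge0$. By Lemma 4.5,
$$\int\chi X_1\,dn\le2\delta_++C\|g\|_{H^1}^2 .$$
By (3.10),
$$X_1=\frac2\pi\sum_{l\ \mathrm{even}}\frac{g_l}{P_l(0)}.$$
Since $H^{5/2}\subset C^1$, duality gives
$$
\|g_e\|_{H^{-2}}\le C\|X_1\|_{H^{-5/2}}\le C\big(\delta_++\|g\|_{H^1}^2\big).\tag{4.8}
$$
Interpolation then yields
$$
\|g_e\|_{H^1}^2\le\|g_e\|_{H^4}\|g_e\|_{H^{-2}}\le C\varepsilon\big(\delta_++\|g\|_{H^1}^2\big).\tag{4.9}
$$

On the other hand, integrating $X\le\delta_+$ against $1$ and using Lemma 4.5, we obtain
$$\frac14\|\nabla g_o\|_{L^2}^2\le\delta_++C\|g_e\|_{H^1}^2+C\varepsilon\|g\|_{H^1}^2 .$$
Together with (4.9), this gives
$$\|g\|_{H^1}^2\le C\delta_++C\varepsilon\|g\|_{H^1}^2.$$
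For small $\varepsilon$, we conclude that $\|g\|_{H^1}^2\le C\delta_+$. In particular $\delta>0$, and (4.8) completes the proof. ∎

### 4.4 Optimal growth rates

*Proof of Theorem 2.2.* Since $\operatorname{Im}\omega=\sqrt\kappa\operatorname{Im}c$, the upper bound follows from Lemma 4.2. In particular, $\Gamma(1)=0$.

For the lower bound, let $g\ne0$ and choose $n$ with $X(n)=\delta$. Take $\kappa=\theta\delta$, where $\theta>0$ is an absolute constant. By Lemma 4.7, we can choose $\theta$ so small that $0<\kappa\le\varepsilon$ and $C_2\kappa\le\delta/2$. Lemma 4.4 then gives a growing mode with
$$\operatorname{Im}\omega\ge\tfrac14\sqrt\theta\,\delta^{3/2}.$$
The lower bound on $\delta$ in Lemma 4.7 proves (2.1). ∎

*Proof of Theorem 2.1.* The distributions (1.3) are stable, by $\Gamma(1)=0$ and Lemma 3.3.

Conversely, by Lemma 3.3 we may work in the frame where $M$ is close to $1$. The map
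$$(u,M)\mapsto\int v\,(\Lambda_u)_*M\,dv$$
is smooth for small $u$ and $M\in L^1$. By (4.7), its $u$-derivative at $(0,1)$ is $\frac23I$. The implicit function theorem gives $u=u(M)$, with $|u|\le C\|M-1\|_{L^1}$, such that $(\Lambda_u)_*M=1+g$ is in its rest frame. Moreover,
$$\|g\|_{H^4}\le C\|M-1\|_{H^4}+C|u|\le\varepsilon_0$$
if $\varepsilon_1$ is small. If $M$ is stable, then Lemma 3.3 and (2.1) force $g=0$. Hence $M$ has the form (1.3). ∎

*Proof of Theorem 2.3.* Let $1+g^\varepsilon$ be the rest frame distribution of $1+\varepsilon g$ constructed above. The boost is $O(\varepsilon)$, so it changes $\Gamma$ by a factor $1+O(\varepsilon)$. Since $g$ is smooth, (4.7) gives
$$g^\varepsilon=\varepsilon(g-g_1)+O(\varepsilon^2)\quad\text{in }H^4 .$$

If $g_e\ne0$, then (2.1) yields the rate $\varepsilon^{3/2}$. If $g$ is odd and $g\ne g_1$, then the odd part of $g^\varepsilon$ has exact order $\varepsilon$ and the even part is $O(\varepsilon^2)$. In this case (2.1) yields the rate $\varepsilon^3$.

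It remains to consider $g=2a\cdot v$ with $a\neq0$. By (4.7),
$$1+\varepsilon g=(\Lambda_{\varepsilon a})_*1-2\varepsilon^2|a|^2P_2(\hat a\cdot v)+O(\varepsilon^3).$$
Apply $\Lambda_{\varepsilon a}^{-1}$, and then a boost of size $O(\varepsilon^3)$ to reach the rest frame. The resulting distribution is
$$1-2\varepsilon^2|a|^2P_2(\hat a\cdot v)+O(\varepsilon^3),$$
and (2.1) again gives the rate $\varepsilon^3$. ∎

## 5 Corresponding results for strong anisotropy

We first recall the criterion of [1, 2], with a proof in the present notation.

**Lemma 5.1 ([1]).** *Every even, nonconstant $M\in H^4$ is unstable.*

*Proof.* By (3.10), $U$ is real and nonconstant, so $\Delta U(n)>0$ for some $n$. For even $M$, the matrix $\Pi$ is real and symmetric at $c=i\tau$. By (3.8), its transverse block tends to $-\nabla^2U(n)$ as $\tau\downarrow0$. Hence $\Pi$ has a negative eigenvalue for some $\tau>0$. The matrix
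$$\mathcal D=\Pi+\kappa\big((1+\tau^2)I-n\otimes n\big)$$
is positive definite for large $\kappa$. It is therefore singular for some $\kappa>0$. ∎

Next, we treat the singular limits of concentrated distributions.

**Lemma 5.2.** *A probability measure $\mu$ on $\mathbb S^2$ is unstable in each of the following cases:*

1. *its restriction to some circle is nonzero and is not concentrated at one point;*
2. *it has an atom of mass in $(0,1)$.*

*Proof.* In the first case, Lemma 3.3 allows us to assume that the circle is $\{n\cdot v=0\}$. Let $\nu$ be the restriction of $\mu$ to it, and set
$$\nu_0=\int d\nu,\qquad\nu_1=\int v\,d\nu,\qquad\nu_2=\int v\otimes v\,d\nu.$$
Let $\kappa\to\infty$ with $\omega$ fixed, so that $c\to0$ and $|c/(c-s)|\le|\omega|/\operatorname{Im}\omega$. By (3.6) and dominated convergence,
$$c^2N\to\nu_2,\qquad c^2b\to\nu_1,\qquad c^2L\to-\nu_0.$$
Multiplying the transverse rows and columns of (3.5) by $c$, we get
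$$
c^4\det\mathcal D\to\det\begin{pmatrix}\nu_2+\omega^2I&\nu_1\\ \nu_1^T&\nu_0-\omega^2\end{pmatrix}
$$
locally uniformly in $\operatorname{Im}\omega>0$. At $\omega=i\gamma$, the Schur complement of the last entry is
$$\nu_2-\gamma^2I-\frac{\nu_1\otimes\nu_1}{\nu_0+\gamma^2}.$$
It has a positive eigenvalue at $\gamma=0$, since $\nu$ is not concentrated at one point. It is negative definite for large $\gamma$. Thus the limit is a nonzero polynomial with a root $i\gamma$, $\gamma>0$. Hurwitz's theorem gives a growing mode for large $\kappa$.

In the second case, let $v_0$ be an atom of mass $a\in(0,1)$. As $t\uparrow1$,
$$(\Lambda_{-tv_0})_*\mu\to a\delta_{v_0}+(1-a)\delta_{-v_0}\quad\text{weakly}.$$
The limit is unstable by the first case. Lemmas 3.2 and 3.3 then show that $\mu$ is unstable. ∎

*Proof of Theorem 2.4.* Suppose that the first statement fails. Then there are stable $M_j$, not of the form (1.3), which are bounded in $H^5$ and whose odd parts tend to zero in $L^1$. A subsequence converges in $H^4$ to an even $M$. If $M=1$, this contradicts Theorem 2.1. Otherwise it contradicts Lemmas 5.1 and 3.2.

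Suppose that the second statement fails. Then there are stable probability measures $\mu_j$ with $\int v\,d\mu_j=0$ that give mass at least $\eta$ to the $1/j$-neighborhood of a circle or point $\mathcal C_j$. Along a subsequence, $\mu_j\to\mu$ weakly, and $\mathcal C_j$ converges in the Hausdorff distance to a circle or point $\mathcal C$. Then
$$\mu(\mathcal C)\ge\eta,\qquad\int v\,d\mu=0.$$
In particular, $\mu$ is not a Dirac mass. If $\mu$ has an atom, the second case of Lemma 5.2 applies. Otherwise $\mathcal C$ is a circle and the first case applies. Hence $\mu$ is unstable, which contradicts Lemma 3.2. ∎
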